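\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hup}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sq}{\mathfrak{s}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem*{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title[Fourier interpolation on two progressions]
{Fourier interpolation at critical density: nodes in two arithmetic progressions}
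\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sample a radial Schwartz function on $\R^d$ at the radii
$\sqrt{2n+\alpha_1}$, $\sqrt{2n+\alpha_2}$ and its Fourier transform at the
radii $\sqrt{2n+\beta_1}$, $\sqrt{2n+\beta_2}$, where the four shifts are
arbitrary nonnegative real numbers. We show that the sampling map is Fredholm
and compute its index. When the two sets of radii agree we find the dimensions
of its kernel and cokernel, and so decide exactly when it is an isomorphism.
The resulting interpolation formulas form a four-parameter family in every
dimension. They include the formulas of Radchenko--Viazovska and of
Cohn--Kumar--Miller--Radchenko--Viazovska.
\end{abstract}
\maketitle

\section{Introduction}
Let $d$ be a positive integer and $\Sc$ be the space of radial Schwartz
functions on $\R^d$. For $d=1$, Radchenko and Viazovska~\cite{R-V} recovered
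$f\in\Sc$ from the values of $f$ and $\widehat f$ at the points $\sqrt n$,
$n\ge0$, and showed that Poisson summation is the only relation among these
values. Their formula was extended to all $d$ in \cite{B-R-S}. Cohn, Kumar,
Miller, Radchenko and Viazovska~\cite{CKMRV} found a second formula, which uses
values and first derivatives at $\sqrt{2n}$, $n\ge n_0$, for $(d,n_0)=(8,1)$ and
$(24,2)$. In these two cases the sampling map is an isomorphism onto a space of
rapidly decreasing sequences. They raised the problem of interpolation formulas
for other sets of radii \cite[Open Problem 7.3]{CKMRV}.

Away from the density of the nodes $\sqrt n$ much is known. Kulikov, Nazarov and
Sodin~\cite{K-N-S} proved that on the line uniqueness holds when the gaps are
smaller by a constant factor and fails when they are larger. Their formulas
are redundant and converge in Sobolev norms. At the critical density,
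Lysen~\cite{Lysen} found further uniqueness pairs. Ramos and Sousa~\cite{R-S}
showed that $\sqrt n$ can be replaced by $\sqrt{n+\epsilon_n}$ if $\epsilon_0=0$
and $|\epsilon_n|\le\delta(1+n)^{-5/4}$ for a small $\delta$, and they perturbed
the formula of \cite{CKMRV} in a similar way; see also \cite{C-R,R-St}.
These perturbations have to tend to zero.

Here we treat perturbations of period two, of any size and in any dimension.
For $\alpha=(\alpha_1,\alpha_2)$ with $0\le\alpha_1\le\alpha_2$ consider the multiset
\[
\Lambda(\alpha)=\{\alpha_1+2n: n\ge0\}\cup\{\alpha_2+2n: n\ge0\},
\]
and let $\sq(\alpha)$ be the space of rapidly decreasing sequences indexed by it.
We view $f\in\Sc$ as a function of $t=|x|^2$ and write
$f|_{\Lambda(\alpha)}\in\sq(\alpha)$ for the sequence of its values. At a point
which occurs twice we record both the value and the derivative in $t$. Given a
second pair $\beta$, the sampling map is
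\[
R=R_{\alpha,\beta}:\Sc\longrightarrow\sq(\alpha)\oplus\sq(\beta),\qquad
f\longmapsto\bigl(f|_{\Lambda(\alpha)},\ \widehat f\,|_{\Lambda(\beta)}\bigr).
\]
The nodes of \cite{R-V} are $\alpha=\beta=(0,1)$ and those of \cite{CKMRV} are
$\alpha=\beta=(2n_0,2n_0)$. Whenever $R$ is injective we obtain an
interpolation formula which converges in the Schwartz topology.

In the case $\alpha=\beta$ we settle the problem for all parameters. Apart from
an explicit list of exceptions, only the sum $\alpha_1+\alpha_2$ matters. In the
case $\alpha\ne\beta$ we obtain the index for all parameters, and the dimensions of
the kernel and cokernel outside a closed null set. We do not describe that null
set explicitly, and we do not treat arbitrary sequences of radii.

As in \cite{R-V,CKMRV} we test against complex Gaussians, which leads to
functional equations on the upper half plane. Support on $\Lambda(\alpha)$
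becomes a quadratic relation of Iwahori--Hecke type,
\[
(T-e^{\pi i\alpha_1})(T-e^{\pi i\alpha_2})F=0,
\]
for the translation $T$. A representation of $\PSL_2(\Z)$ of dimension six is
attached to the relation $(T-1)^2F=0$ in \cite{CKMRV}. We observe that the
equations close up in dimension six for any two quadratic relations, one for
$f$ and one for $\widehat f$. In place of explicit modular kernels we use the
cohomology of the corresponding vector bundle. A cohomological proof of the
theorem of \cite{R-V} was given by Gerbelli-Gauthier and Venkatesh~\cite{G-V}.
Bundles and Wronskians are standard tools for vector-valued modular forms
\cite{C-F,Mason}, and our contour integrals are modelled on those of
Viazovska~\cite{Viazovska}.

The sections are arranged in the following way. Section 2 fixes notation and
describes the transpose of $R$. In Section 3 we construct the bundle and compute
its degree. In Section 4 we match its cohomology with the kernel and cokernel of
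$R$. Section 5 contains two lemmas on modular forms. In Section 6 we treat
first equal and then unequal sets of nodes, which completes the proof of the
following result.

\begin{thms}
Let $d\ge1$ and put $s=\frac12(\alpha_1+\alpha_2+\beta_1+\beta_2)-\frac d4$.
\begin{enumerate}
\item The map $R_{\alpha,\beta}$ has closed range, its kernel and cokernel are
finite dimensional, and
$\dim\ker R_{\alpha,\beta}-\dim\coker R_{\alpha,\beta}=\lceil s\rceil-2$.
\item The map $R_{\alpha,\alpha}$ is an isomorphism if and only if
\[
1+\tfrac d4<\alpha_1+\alpha_2\le2+\tfrac d4
\]
and neither $\frac d2-6\alpha_1$ nor $\frac d2-6\alpha_2$ belongs to
$\{0,4,6,8,10,\dots\}$.
\item For $(\alpha,\beta)$ outside a closed set of measure zero,
$R_{\alpha,\beta}$ is injective if and only if $s\le2$, and surjective if and only
if $s>1$.
\end{enumerate}
\end{thms}

\section{Preliminaries and Notation}
Put $k=d/2$ and $\widehat f(y)=\int f(x)e^{-2\pi i x\cdot y}dx$. For $f\in\Sc$
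we write $f[t]$ for the value of $f$ on $|x|^2=t$. This identifies $\Sc$ with
the Schwartz space of $[0,\infty)$, and the dual $\Sc'$ with the tempered
distributions on $\R$ supported in $[0,\infty)$.

For $\tau$ in the upper half plane $\Hup$ let
\[
q=e^{2\pi i\tau},\qquad \langle\tau\rangle=\frac{1+|\tau|^2}{\im\tau},\qquad
e_\tau[t]=e^{\pi it\tau}.
\]
Each seminorm of $e_\tau\in\Sc$ is $O(\langle\tau\rangle^N)$ for some $N$, and
$\widehat{e_\tau}=(\tau/i)^{-k}e_{-1/\tau}$, with the principal branch of the
power. Let $\Pc$ be the space of holomorphic functions on $\Hup$ which are
$O(\langle\tau\rangle^N)$ for some $N$. The Laplace transform, which sends $\mu$ to the
function $\tau\mapsto\mu(e_\tau)$, is a bijection from $\Sc'$ onto $\Pc$
\cite[\S12]{Vladimirov}. We use it to identify the two spaces.

Define operators on functions by
\[
TF(\tau)=F(\tau+1),\qquad SF(\tau)=(\tau/i)^{-k}F(-1/\tau),\qquad U=ST.
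\]
On $\Pc$, the operator $S$ is the Fourier transform and $T$ is multiplication of a
distribution by $e^{\pi it}$. We have $UF(\tau)=(\tau/i)^{-k}F(1-1/\tau)$ and
\begin{equation}\label{eq:rel}
S^2=1,\qquad T=SU,\qquad U^3=\zeta,\quad\text{where }\zeta=e^{\pi ik/2}.
\end{equation}
The scalar $\zeta$ is found by evaluating at the fixed point
$\varrho=e^{\pi i/3}$. These relations hold for any real $k$. The group
$\Gamma=\PSL_2(\Z)$ is the free product of the cyclic groups generated by
$\tau\mapsto-1/\tau$ and $\tau\mapsto1-1/\tau$. We let
$X=\Gamma\backslash\Hup\cup\{\infty\}$, a compact Riemann surface of genus zero.
A holomorphic function defined for large $\im\tau$ is called \emph{tame} if, in
every vertical strip, it grows at most polynomially as $\im\tau\to\infty$.

Write
\begin{align*}
p_\alpha(z)&=(z-e^{\pi i\alpha_1})(z-e^{\pi i\alpha_2})=z^2-Az+a,\\
p_\beta(z)&=(z-e^{\pi i\beta_1})(z-e^{\pi i\beta_2})=z^2-Bz+b.
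\end{align*}
Let $u_1=e^{\pi i\alpha_1\tau}$. Let $u_2=e^{\pi i\alpha_2\tau}$ if
$\alpha_2-\alpha_1\notin2\Z$, and $u_2=\tau e^{\pi i\alpha_2\tau}$ otherwise. Then
$p_\alpha(T)u_j=0$ and
\begin{equation}\label{eq:cas}
u_1\,T^{-1}u_2-u_2\,T^{-1}u_1=Ce^{\pi i(\alpha_1+\alpha_2)\tau},\qquad C\ne0.
\end{equation}
Hence every holomorphic solution of $p_\alpha(T)F=0$ on a half plane
$\im\tau>Y$ can be written uniquely as $F=u_1H_1+u_2H_2$ with $H_1,H_2$
holomorphic and $1$-periodic. We call $F$ \emph{$\alpha$-regular} if $H_1$ and
$H_2$ are holomorphic at $q=0$. Such an $F$ is tame.

The dual of $\sq(\alpha)$ embeds in $\Pc$. Its image $\Pc(\alpha)$ consists of the
$\alpha$-regular functions for which the coefficients of $H_1$ and $H_2$ grow
polynomially. The transpose of $R$ is therefore
\[
R':\Pc(\alpha)\oplus\Pc(\beta)\longrightarrow\Pc,\qquad(F,G)\longmapsto F+SG.
\]

\begin{lem}\label{lem:Palpha}
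Every $\alpha$-regular function in $\Pc$ belongs to $\Pc(\alpha)$.
\end{lem}
\begin{proof}
The function $(T-e^{\pi i\alpha_1})F$ is a nonzero constant times
$e^{\pi i\alpha_2\tau}H_2$. So the latter lies in $\Pc$, and then so does
$u_1H_1=F-u_2H_2$. Now compute the $n$-th coefficient of $H_j$ by integrating
along $\im\tau=1/n$.
\end{proof}

\begin{lem}\label{lem:div}
For real $\gamma$, the operator $T^2-e^{2\pi i\gamma}$ maps $\Pc$ onto $\Pc$.
\end{lem}
\begin{proof}
It is the transpose of multiplication by $e^{2\pi it}-e^{2\pi i\gamma}$ on $\Sc$.
This function is periodic with simple zeros. So the multiplication is injective,
and by Taylor's formula its range is the closed subspace of functions vanishing
at those zeros. The open mapping and Hahn--Banach theorems give the claim.
\end{proof}

\section{A Vector Bundle on the Modular Curve}
For $g\in\Pc$ we study the equations
\begin{equation}\label{eq:main}
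F+SG=g,\qquad p_\alpha(T)F=0,\qquad p_\beta(T)G=0.
\end{equation}
They make sense for holomorphic $F,G$ on any $\Gamma$-invariant open subset of
$\Hup$.

\subsection{A system in six unknowns}
Put $F_j=U^jF$ and $G_j=U^jG$, and let $\bF=(F_0,F_1,F_2,G_0,G_1,G_2)$. By
\eqref{eq:rel}, the vectors of this form are exactly the solutions of
\begin{equation}\label{eq:U}
U(F_0,F_1,F_2)=(F_1,F_2,\zeta F_0),\qquad U(G_0,G_1,G_2)=(G_1,G_2,\zeta G_0).
\end{equation}
We have $SF_1=TF$ and $SG_1=TG$. Since $U^2=\zeta T^{-1}S$, the first equation in
\eqref{eq:main} gives $G_2=\zeta T^{-1}(g-F)$ and $F_2=\zeta T^{-1}(Sg-G)$. So in the
presence of \eqref{eq:U}, the system \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:S}
\begin{split}
SG_0&=-F_0+g,\\
SF_1&=AF_0+a\zeta^{-1}G_2-aT^{-1}g,\\
SG_1&=BG_0+b\zeta^{-1}F_2-bT^{-1}Sg.
\end{split}
\end{equation}

\begin{lem}\label{lem:action}
There is an action of $\Gamma$ by affine maps on the sheaf of holomorphic
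$\C^6$-valued functions on $\Hup$, lying over the action on $\Hup$, whose invariant
sections are the solutions of \eqref{eq:U} and \eqref{eq:S}.
\end{lem}
\begin{proof}
The solutions of \eqref{eq:U} are the fixed points of the map which sends
$(F_0,F_1,F_2)$ to $(\zeta^{-1}UF_2,UF_0,UF_1)$ and acts on the $G_j$ in the same
way. This map has order three. Since $ab\ne0$, the entries of
\[
\mathbf x=(G_0,F_1,G_1),\qquad
\mathbf y=(-F_0,\ AF_0+a\zeta^{-1}G_2,\ BG_0+b\zeta^{-1}F_2)
\]
are linear coordinates on $\C^6$. In them \eqref{eq:S} reads
$S\mathbf x=\mathbf y+\mathbf g$ with $\mathbf g\in\Pc^3$. Its solutions are the
fixed points of the involution
$(\mathbf x,\mathbf y)\mapsto(S\mathbf y+S\mathbf g,\ S\mathbf x-\mathbf g)$.
As $\Gamma$ is a free product, there is no further relation to check.
\end{proof}

We have $T=SU$. Combining \eqref{eq:U} with \eqref{eq:S} and with the result of
applying $S$ to \eqref{eq:S}, we find that invariance under $\tau\mapsto\tau+1$ is
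the system
\begin{equation}\label{eq:T}
\begin{aligned}
TF_0&=AF_0+a\zeta^{-1}G_2-aT^{-1}g, & TG_2&=\zeta(g-F_0),\\
TG_0&=BG_0+b\zeta^{-1}F_2-bT^{-1}Sg, & TF_2&=\zeta(Sg-G_0),\\
b\zeta^{-1}TF_1&=G_1+B(F_0-g)+bST^{-1}Sg,\\
a\zeta^{-1}TG_1&=F_1+A(G_0-Sg)+aST^{-1}g.
\end{aligned}
\end{equation}
With $s$ as in the introduction put
\[
\gamma=\lceil s\rceil-s\in[0,1),\qquad\text{so that}\qquad
\zeta^2/ab=e^{2\pi i\gamma}.
\]
The linear part of \eqref{eq:T} is a constant block triangular matrix with
eigenvalues
\begin{equation}\label{eq:eig}
e^{\pi i\alpha_1},\quad e^{\pi i\alpha_2},\quad e^{\pi i\beta_1},\quad
e^{\pi i\beta_2},\quad e^{\pi i\gamma},\quad-e^{\pi i\gamma}.
\end{equation}

\subsection{The sheaf of solutions}
For an open set $W\subseteq X$ let $\V_g(W)$ be the set of solutions of
\eqref{eq:main} on the inverse image of $W\setminus\{\infty\}$ in $\Hup$. If
$\infty\in W$ we require in addition that for large $\im\tau$
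\begin{equation}\label{eq:cusp}
F\text{ is $\alpha$-regular},\qquad G\text{ is $\beta$-regular},\qquad
F_1\text{ is tame}.
\end{equation}
By \eqref{eq:T} all entries of $\bF$ are then tame. We put $\V=\V_0$. It is a sheaf
of $\mathcal O_X$-modules, and we write $h^j(\V)=\dim H^j(X,\V)$.

\begin{prop}\label{prop:bundle}
The sheaf $\V_g$ has a section near every point of $X$. The sheaf $\V$ is a vector
bundle of rank six, and
\[
h^0(\V)-h^1(\V)=2-\lceil s\rceil.
\]
\end{prop}
\begin{proof}
Consider first a point of $\Hup$ whose stabilizer has order $e$. Sections near
its image are the sections on a small disc which are invariant under the
stabilizer. Averaging any function over this group gives a section of $\V_g$.
For $g=0$ the action is linear. Choose a local coordinate $z$ in which the
stabilizer acts by rotations, and a local frame $\mathbf v_1,\dots,\mathbf v_6$ of
eigenvectors. Then $\V$ has a frame $z^{m_j}\mathbf v_j$, where $0\le m_j<e$ is
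determined by the eigenvalue. By the proof of Lemma~\ref{lem:action}, all $e$-th
roots of unity occur equally often as eigenvalues. So the determinant of the
frame, as a function of $\tau$, vanishes to order $3$ at $i$ and to order $6$ at
$\varrho$.

The inverse image of a small punctured disc about $\infty$ is a disjoint union of
translates of a half plane $\im\tau>Y$. Sections near $\infty$ are therefore the
solutions of \eqref{eq:T} and \eqref{eq:cusp} on that half plane. The first two
lines of \eqref{eq:T} determine $F_2,G_2$ and say that $p_\alpha(T)F=p_\beta(T)G=0$.
The last two lines determine $G_1$ and say that
\begin{equation}\label{eq:third}
(T^2-e^{2\pi i\gamma})F_1=\zeta b^{-1}B\,TF+e^{2\pi i\gamma}A\,G+r,
\end{equation}
where $r\in\Pc$ depends linearly on $g$. Taking $F=G=0$ on the half plane and
using Lemma~\ref{lem:div}, we get a section of $\V_g$.

Now let $g=0$. If $(F,G)=(u_j,0)$ then \eqref{eq:third} has a solution $F_1$ which
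is a polynomial times $e^{\pi i\alpha_j\tau}$. It is tame because $\alpha_j\ge0$.
This gives sections $\mathbf E_1,\mathbf E_2$. We get $\mathbf E_3,\mathbf E_4$ in the
same way from $\beta$, with $F=0$. Let $\mathbf E_5,\mathbf E_6$ be given by $F=G=0$
and $F_1=e^{\pi i\gamma\tau}$, $F_1=e^{\pi i(\gamma+1)\tau}$.

From any section we can subtract a combination of $\mathbf E_1,\dots,\mathbf E_4$,
with coefficients holomorphic in $q$, to reach $F=G=0$. Then
$F_1=\sum_{n\in\Z}c_ne^{\pi i(\gamma+n)\tau}$, and tameness means that $c_n=0$ for
$n<0$. Thus the $\mathbf E_j$ generate $\V$ near $\infty$. Their matrix is block
triangular with respect to the pairs $(F_0,G_2)$, $(G_0,F_2)$, $(F_1,G_1)$. By
\eqref{eq:cas} its determinant is a nonzero constant times $e^{\pi i\sigma\tau}$,
where
\[
\sigma=\alpha_1+\alpha_2+\beta_1+\beta_2+2\gamma+1=k+2\lceil s\rceil+1.
\]
So they form a frame, and $\V$ is a vector bundle.

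Let $J$ be the determinant of a global meromorphic frame of $\V$, as a function on
$\Hup$, and let $\eta$ be Dedekind's function. The generators of $\Gamma$ multiply
$J/\eta^{12k}$ by constants, so its sixth power is a rational function on $X$.
Counting zeros and poles gives
\begin{equation}\label{eq:valence}
\deg\V+\frac32+\frac63+\frac\sigma2=\frac k2.
\end{equation}
Hence $\deg\V=-4-\lceil s\rceil$, and the Riemann--Roch theorem finishes the proof.
\end{proof}

\begin{prop}\label{prop:transpose}
We have $\ker R'=H^0(X,\V)$, and the range of $R'$ has codimension at most
$h^1(\V)$ in $\Pc$.
\end{prop}
\begin{proof}
A solution of $R'(F,G)=g$ is a global section of $\V_g$, since $UF\in\Pc$ is tame.
Conversely, a global section of $\V_g$ has $F,G\in\Pc$ by Lemma~\ref{lem:growth}
in the appendix. It then lies in $\Pc(\alpha)\oplus\Pc(\beta)$ by
Lemma~\ref{lem:Palpha}. For $g=0$ this is the first claim.

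Choose sections of $\V_g$ on the sets of an open cover of $X$. Their differences
form a cocycle with values in $\V$. Its class in $H^1(X,\V)$ is independent of the
choices and linear in $g$. It vanishes exactly when $\V_g$ has a global section.
So the range of $R'$ is the kernel of a linear map $\Pc\to H^1(X,\V)$.
\end{proof}

\section{From Cohomology to Schwartz Functions}
In this section we construct $h^1(\V)$ independent elements of $\ker R$. We need
the operator
\[
S^*\psi(\tau)=(\tau/i)^{k-2}\psi(-1/\tau).
\]
The pullback of a form $\psi F\,d\tau$ under $\tau\mapsto-1/\tau$ is
$-(S^*\psi)(SF)\,d\tau$.

\subsection{Dual sections}
By Serre duality, $h^1(\V)$ is the dimension of the space of homomorphisms from
$\V$ to the sheaf of holomorphic $1$-forms on $X$. We call these \emph{dual
sections}. Pulled back to $\Hup$, a dual section has the form
\[
\bF\longmapsto\bP\cdot\bF\,d\tau=\sum_{j=0}^2(P_jF_j+Q_jG_j)\,d\tau .
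\]
The vector $\bP$ is holomorphic even at the elliptic points. Indeed
$z^{m_j}\mathbf v_j$ is sent to a holomorphic multiple of $z^{e-1}dz$, and
$m_j\le e-1$. Near the cusp each $\bP\cdot\mathbf E_j$ is $1$-periodic and $O(q)$.

Call a pair $(\psi,\phi)$ of holomorphic functions on $\Hup$ \emph{admissible} if
the following conditions hold, together with the three obtained by interchanging
$(\psi,\alpha)$ and $(\phi,\beta)$.
\begin{enumerate}
\item[(i)] $S^*T^{-1}\phi=-aT\psi$ and $T^{-1}\psi-A\psi+aT\psi=-BS^*\phi$.
\item[(ii)] $S^*\psi$ decays exponentially as $\im\tau\to\infty$, uniformly in
$\re\tau$.
\item[(iii)] For $j=1,2$, the function $u_j\,T^{-1}\psi-a\psi\,T^{-1}u_j$ tends to
zero as $\im\tau\to\infty$, uniformly in vertical strips.
\end{enumerate}

\begin{lem}\label{lem:dual}
For a dual section $\bP$ the pair $(\psi,\phi)=(TP_0,TQ_0)$ is admissible, and
\begin{equation}\label{eq:P}
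\begin{split}
(P_0,P_1,P_2)&=(T^{-1}\psi,\ -S^*\psi,\ b\zeta^{-1}\phi),\\
(Q_0,Q_1,Q_2)&=(T^{-1}\phi,\ -S^*\phi,\ a\zeta^{-1}\psi).
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The form $\bP\cdot\bF\,d\tau$ is $\Gamma$-invariant. We may compare coefficients
in this statement, since a local section can take any value at a non-elliptic
point. Invariance under $\tau\mapsto1-1/\tau$ and \eqref{eq:U} give
\[
P_1=-S^*TP_0,\qquad P_0=-\zeta S^*TP_2,
\]
and the same for $Q$. For invariance under $\tau\mapsto-1/\tau$ we use
\eqref{eq:S} with $g=0$ and its consequences
\[
SF_0=-G_0,\quad SF_2=\zeta b^{-1}(G_1+BF_0),\quad SG_2=\zeta a^{-1}(F_1+AG_0).
\]
The coefficients of $G_2$ and $F_2$ give $Q_2=-a\zeta^{-1}S^*P_1$ and
$P_2=-b\zeta^{-1}S^*Q_1$. This proves \eqref{eq:P}. The relation
$Q_0=-\zeta S^*TQ_2$ is now the first identity in (i). The coefficient of $F_0$
gives
\[
P_0=S^*Q_0-AS^*P_1-\zeta b^{-1}BS^*P_2=-aT\psi+A\psi-BS^*\phi,
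\]
which is the second.

Since $G_2=-\zeta T^{-1}F$ and $F_2=-\zeta T^{-1}G$, we have
\begin{multline*}
\bP\cdot\bF=(F\,T^{-1}\psi-a\psi\,T^{-1}F)+(G\,T^{-1}\phi-b\phi\,T^{-1}G)\\
-F_1S^*\psi-G_1S^*\phi .
\end{multline*}
Taking $\bF=\mathbf E_5,\mathbf E_6$, we see that both functions
$S^*\psi\pm b\zeta^{-1}e^{\pi i\gamma}S^*\phi$ are $O(e^{-\pi(1-\gamma)\im\tau})$.
As $\gamma<1$ this gives (ii) for $\psi$ and $\phi$. Taking
$\bF=\mathbf E_1,\mathbf E_2$, whose entries are tame, now gives (iii). The
remaining conditions follow by symmetry.
\end{proof}

\subsection{Functions vanishing at the nodes}
For an admissible pair define
\begin{multline}\label{eq:f}
f=\int_1^iT^{-1}\psi(\tau)\,e_\tau\,d\tau+a\int_{-1}^iT\psi(\tau)\,e_\tau\,d\tau\\
-A\int_0^i\psi(\tau)\,e_\tau\,d\tau-B\int_i^{i\infty}S^*\phi(\tau)\,e_\tau\,d\tau,
\end{multline}
where the paths are hyperbolic geodesics.

\begin{prop}\label{prop:null}
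The map $(\psi,\phi)\mapsto f$ is a linear injection from the admissible pairs
into $\ker R$. Interchanging $(\psi,\alpha)$ and $(\phi,\beta)$ in \eqref{eq:f} gives
$\widehat f$.
\end{prop}
\begin{proof}
By (ii), $\psi$ decays faster than any power of $\im\tau$ as $\tau\to0$
non-tangentially. So all four integrals converge in $\Sc$.

The Fourier transform of $\int_L\theta\,e_\tau\,d\tau$ is
$-\int_{L'}S^*\theta\,e_\tau\,d\tau$, where $L'$ is the image of the path $L$ under
$\tau\mapsto-1/\tau$. By (i) we have $-S^*T^{-1}\psi=bT\phi$ and
$-aS^*T\psi=T^{-1}\phi$. This gives the statement about $\widehat f$.

Let $t\ge0$ and let $E(\tau)$ be $e^{\pi it\tau}$ or $\tau e^{\pi it\tau}$. Write
$f(E)$ for the right side of \eqref{eq:f} with $E$ in place of $e_\tau$. It equals
$f[t]$ or $(\pi i)^{-1}\frac{d}{dt}f[t]$ respectively. By the second identity in
(i), $f(E)$ is the limit as $Y\to\infty$ of
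\[
\int_1^{iY}E\,T^{-1}\psi\,d\tau+a\int_{-1}^{iY}E\,T\psi\,d\tau-A\int_0^{iY}E\psi\,d\tau.
\]
After translating the first two paths so that they start at $0$, this becomes
\begin{equation}\label{eq:limit}
\int_0^{iY}\psi\cdot T^{-1}p_\alpha(T)E\,d\tau
-\int_{iY}^{iY+1}(E\,T^{-1}\psi-a\psi\,T^{-1}E)\,d\tau.
\end{equation}
For $E=u_jq^n$ with $n\ge0$, the first term is zero and the second tends to zero by
(iii). Thus $f|_{\Lambda(\alpha)}=0$, and by symmetry
$\widehat f\,|_{\Lambda(\beta)}=0$.

By (iii) and \eqref{eq:cas}, $\psi$ grows at most exponentially in vertical strips.
So for large $t$, \eqref{eq:limit} gives
\begin{equation}\label{eq:laplace}
f[t]=e^{-\pi it}p_\alpha(e^{\pi it})\int_0^{i\infty}\psi(\tau)e^{\pi it\tau}\,d\tau.
\end{equation}
If $f=0$ then $\psi=0$ by uniqueness for the Laplace transform, and $\phi=0$ by (i).
\end{proof}

\begin{thm}\label{thm:index}
The range of $R$ is closed, $\dim\ker R=h^1(\V)$ and $\dim\coker R=h^0(\V)$. In
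particular
\[
\dim\ker R-\dim\coker R=\lceil s\rceil-2.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:dual} and Proposition~\ref{prop:null}, $\dim\ker R\ge h^1(\V)$.
The range of $R'$ lies in the annihilator of $\ker R$, and by
Proposition~\ref{prop:transpose} it has codimension at most $h^1(\V)$. Hence
$\dim\ker R=h^1(\V)$ and the range of $R'$ equals this annihilator. In particular it
is weak-$*$ closed. A continuous linear map between Fr\'echet spaces whose
transpose has weak-$*$ closed range has closed range \cite[IV.7.7]{Schaefer}. So the
range of $R$ is the annihilator of $\ker R'=H^0(X,\V)$. The formula for the index
is Proposition~\ref{prop:bundle}.
\end{proof}

\begin{cor}\label{cor:formula}
If $R$ is injective, there are $w_\lambda,\widetilde w_\mu\in\Sc$ such that for all
$f\in\Sc$
\[
f=\sum_{\lambda\in\Lambda(\alpha)}f[\lambda]\,w_\lambda
+\sum_{\mu\in\Lambda(\beta)}\widehat f[\mu]\,\widetilde w_\mu ,
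\]
with absolute convergence in $\Sc$. Here the second copy of a repeated node stands
for the derivative.
\end{cor}
\begin{proof}
The range of $R$ is closed of finite codimension, hence complemented. So $R$ has a
continuous left inverse. Apply it to the expansion of $Rf$ in unit vectors.
\end{proof}

\section{Modular Derivatives and Eta Powers}
Let $M_\ell$ be the space of holomorphic modular forms of weight $\ell$ on
$\SL_2(\Z)$. It is nonzero exactly for $\ell\in\{0,4,6,8,\dots\}$. Let
$D_w=(2\pi i)^{-1}\frac d{d\tau}-\frac w{12}E_2$ be the Serre derivative, where $E_2$
is the Eisenstein series of weight two. Put
$D^j=D_{k+2j-2}\circ\dots\circ D_k$.

\begin{lem}\label{lem:pairing}
Let $\bF\in H^0(X,\V)$ and let $\bP$ be a dual section. Then $\bP\cdot D^j\bF$ is a
cusp form of weight $2j+2$ on $\SL_2(\Z)$. In particular it vanishes for
$0\le j\le4$.
\end{lem}
\begin{proof}
The vector $\bF$ transforms with weight $k$ and constant matrices, and $D^j\bF$
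transforms with weight $k+2j$ and the same matrices. So $\bP\cdot D^j\bF$ has weight
$2j+2$. The system \eqref{eq:T} with $g=0$ and the conditions \eqref{eq:cusp} are
preserved by differentiation and by multiplication by $E_2$. For repeated nodes
this uses $\alpha_1\le\alpha_2$ and $\beta_1\le\beta_2$. Thus on a half plane
$\im\tau>Y$ the vector $D^j\bF$ is a combination of $\mathbf E_1,\dots,\mathbf E_6$
with coefficients holomorphic in $q$. It follows that $\bP\cdot D^j\bF=O(q)$.
\end{proof}

We shall combine this with the Wronskian criterion. If the values of $\bF$ span a
subspace $\Pi\subseteq\C^6$ of dimension $r$, then $\bF,D\bF,\dots,D^{r-1}\bF$ form a
basis of $\Pi$ at all $\tau$ outside a discrete set.

\begin{lem}\label{lem:scalar}
Let $w,\lambda\in\R$ and $\nu=\pm1$. Consider the holomorphic functions $H$ on
$\Hup$ such that $e^{-\pi i\lambda\tau}H$ is $1$-periodic and tame, and
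$(\tau/i)^{-w}H(-1/\tau)=\nu H(\tau)$. If $\ell=w-6\lambda$ is an even integer with
$(-1)^{\ell/2}=\nu$, they form the space $\eta^{12\lambda}M_\ell$. Otherwise $H=0$.
\end{lem}
\begin{proof}
Division by $\eta^{12\lambda}$ reduces us to $\lambda=0$ and $w=\ell$. If $H\ne0$,
the last relation in \eqref{eq:rel}, in weight $\ell$, gives $\nu=e^{\pi i\ell/2}$. The
conditions are then those defining $M_\ell$.
\end{proof}

\section{The Interpolation Theorems}
We begin with $\alpha=\beta$ and then pass to unequal nodes by deformation.

\subsection{Equal nodes}
Let $\alpha=\beta$, so that $s=\alpha_1+\alpha_2-k/2$. For $\eps=\pm1$ let
$R^\eps$ be the map $f\mapsto f|_{\Lambda(\alpha)}$ from
$\{f\in\Sc:\widehat f=\eps f\}$ to $\sq(\alpha)$. Then $R$ is isomorphic to
$R^+\oplus R^-$. Likewise $\V=\V^+\oplus\V^-$, where $\V^\eps$ is defined by
$G=\eps F$.

Let $m_\eps$ be the least integer $m\ge s$ with $(-1)^m=\eps$, and put
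\[
\chi_\eps=\Bigl\lfloor\frac{3-m_\eps}2\Bigr\rfloor,\qquad
n_\eps(\ell)=\begin{cases}\dim M_\ell&\text{if $\ell\in2\Z$ and $(-1)^{\ell/2}=-\eps$},\\
0&\text{otherwise}.\end{cases}
\]

\begin{lem}\label{lem:signs}
We have $\dim\coker R^\eps=h^0(\V^\eps)$, $\dim\ker R^\eps=h^1(\V^\eps)$ and
$h^0(\V^\eps)-h^1(\V^\eps)=\chi_\eps$.
\end{lem}
\begin{proof}
The global sections of $\V^\eps$ are the $F\in\Pc(\alpha)$ with $SF=-\eps F$. These
are the functionals which annihilate the range of $R^\eps$. The dual sections of
$\V^\eps$, extended by zero on $\V^{-\eps}$, are those with $\phi=\eps\psi$. By
Proposition~\ref{prop:null}, $\dim\ker R^\eps\ge h^1(\V^\eps)$. Summing over $\eps$ and
using Theorem~\ref{thm:index}, we get equality.

We compute the degree as in Proposition~\ref{prop:bundle}, using the three entries
$F_0,F_1,F_2$. At the cusp, the sections with $F=0$ satisfy
$TF_1=\eps\zeta a^{-1}F_1$. They are generated by $F_1=e^{\pi i(m_\eps-s)\tau}$.
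So $\sigma$ is replaced by $\alpha_1+\alpha_2+m_\eps-s=k/2+m_\eps$. The determinant of a
frame has order $3$ at $\varrho$. At $i$, the involution on the fibre multiplies
$F_0$ by $-\eps$ and interchanges $F_1$ with $AF_0+\eps a\zeta^{-1}F_2$. So the order
there is $(3+\eps)/2$. In place of \eqref{eq:valence} we obtain
\[
\deg\V^\eps+\frac{3+\eps}4+1+\frac k4+\frac{m_\eps}2=\frac k4,
\]
and hence $\deg\V^\eps+3=\chi_\eps$.
\end{proof}

\begin{thm}\label{thm:equal}
We have $\dim\ker R^\eps=\dim\coker R^\eps-\chi_\eps$ and
\[
\dim\coker R^\eps=\max\bigl\{0,\ \chi_\eps,\ n_\eps(k-6\alpha_1),\ n_\eps(k-6\alpha_2)\bigr\},
\]
with one exception to the second formula. If
\begin{equation}\label{eq:exc}
\eps=1,\qquad d\le3,\qquad\alpha_1+\alpha_2=\frac{d+2}6,
\end{equation}
then the kernel and the cokernel both have dimension one.
\end{thm}
\begin{proof}
The first formula is Lemma~\ref{lem:signs}. Let $N=H^0(X,\V^\eps)$. Let $N_j$ be
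the space in Lemma~\ref{lem:scalar} for $(w,\lambda,\nu)=(k,\alpha_j,-\eps)$. It has
dimension $n_\eps(k-6\alpha_j)$ and it is contained in $N$. Thus the maximum in the
statement is a lower bound for $\dim N$. It is attained if $h^1(\V^\eps)=0$.

For $F\in N$ let $V_F$ be the span of the functions $F_0,F_1,F_2$. It is stable
under $S$, $U$ and $T$. Its dimension equals that of the span of the values of
$\bF$. We distinguish three cases according to the largest value of $\dim V_F$.

(a) Suppose that $\dim V_F\le1$ for all $F\in N$. Then each nonzero $F\in N$ is an
$\alpha$-regular eigenfunction of $T$, so $N=N_1\cup N_2$. Hence $N=N_1$ or $N=N_2$,
and the lower bound is attained.

(b) Suppose that $\dim V_F=3$ for some $F$. By Lemma~\ref{lem:pairing} and the
Wronskian criterion, every dual section of $\V^\eps$ vanishes. So $h^1(\V^\eps)=0$.

(c) Suppose that the largest value is $2$, attained by $F$. Since $SF=-\eps F$,
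the function $F$ is not an eigenfunction of $T$. So $F$ and
$(T-e^{\pi i\alpha_1})F$ form a basis of $V_F$. These two functions are tame
multiples of $e^{\pi i\alpha_1\tau}$ and $e^{\pi i\alpha_2\tau}$ respectively, and $T$ has
determinant $a$ on $V_F$. Their Wronskian is therefore a nonzero function as in
Lemma~\ref{lem:scalar}, with $w=2k+2$ and $\lambda=\alpha_1+\alpha_2$. We conclude that
\begin{equation}\label{eq:wr}
\alpha_1+\alpha_2\le(k+1)/3 .
\end{equation}

Assume that $\V^\eps$ has a dual section $\bP\ne0$. By Lemma~\ref{lem:pairing} the
vector $(P_0,P_1,P_2)$ annihilates a fixed plane in $\C^3$, so its entries are
proportional. By \eqref{eq:P} with $\phi=\eps\psi$, the function $\psi$ is an
eigenfunction of $T$ and of $S^*$. Pairing $\bP$ with the section $F=0$,
$F_1=e^{\pi i(m_\eps-s)\tau}$ at the cusp, we see that Lemma~\ref{lem:scalar} applies
to $\psi$ with $w=2-k$ and $\lambda=2-(m_\eps-s)>0$. Here $\ell=w-6\lambda<2$, so
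$\ell=0$. Thus $k<2$, the function $\psi$ is a multiple of $\eta^{4-2k}$, and
\[
\alpha_1+\alpha_2=\frac{k+1}3+m_\eps-2.
\]
Since $0\le\alpha_1+\alpha_2\le(k+1)/3<1$ by \eqref{eq:wr}, we have $m_\eps=2$. So in
case (c) either $h^1(\V^\eps)=0$, or \eqref{eq:exc} holds and $h^1(\V^\eps)=1$.

This proves the theorem when \eqref{eq:exc} fails. Now assume \eqref{eq:exc}. Then
$s=(2-k)/6\in(0,1)$ and $\chi_+=0$. The function $\psi=\eta^{4-2k}$ decays
exponentially and satisfies $S^*\psi=\psi$ and $T\psi=\theta\psi$, where
$\theta=e^{\pi i(2-k)/6}$. Since $a=-\theta^{-2}$, the pair $(\psi,\psi)$ is admissible.
By Proposition~\ref{prop:null}, $\ker R^+\ne0$, so case (b) does not occur. In case
(c) the kernel has dimension one. In case (a) it has dimension $\dim N\le1$, because
$k-6\alpha_j<2$.
\end{proof}

\begin{cor}\label{cor:iso}
The map $R_{\alpha,\alpha}$ is an isomorphism if and only if $1<s\le2$ and neither
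$k-6\alpha_1$ nor $k-6\alpha_2$ belongs to $\{0,4,6,8,\dots\}$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:index} we need $\lceil s\rceil=2$. Then $m_+=2$, $m_-=3$ and
$\chi_\pm=0$, and \eqref{eq:exc} fails. Now apply Theorem~\ref{thm:equal}.
\end{proof}

\begin{cor}\label{cor:equalgeneric}
Suppose that neither $k-6\alpha_1$ nor $k-6\alpha_2$ belongs to $\{0,4,6,8,\dots\}$.
If $d\le3$, suppose also that $\alpha_1+\alpha_2\ne(d+2)/6$. Then
\[
\dim\coker R_{\alpha,\alpha}=\max\{0,\,2-\lceil s\rceil\},
\]
and $R_{\alpha,\alpha}$ is injective if and only if $\alpha_1+\alpha_2\le2+d/4$.
\end{cor}
\begin{proof}
The integers $\chi_+$ and $\chi_-$ differ by at most one, and their sum is
$2-\lceil s\rceil$.
\end{proof}

\subsection{Unequal nodes}
\begin{thm}\label{thm:generic}
There is a closed set $Z\subset\R^4$ of measure zero such that, for
$(\alpha,\beta)\notin Z$, the map $R_{\alpha,\beta}$ is injective if and only if
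$s\le2$ and surjective if and only if $s>1$.
\end{thm}
\begin{proof}
Let $\Omega\subset\C^4$ be the complement of the hyperplanes
\[
\alpha_1-\alpha_2\in2\Z,\quad\beta_1-\beta_2\in2\Z,\quad
\alpha_j+s\in\Z,\quad\beta_j+s\in\Z\qquad(j=1,2).
\]
They form a locally finite family, so $\Omega$ is open and connected. Fix an integer
$m$ such that some real nonnegative parameters satisfy $m-1<s<m$, and put
$\gamma=m-s$ on all of $\Omega$.

For $g=0$, the action of Lemma~\ref{lem:action} is defined for complex parameters
and depends holomorphically on them. The local frames obtained by averaging do so
too. Hence the invariant sections form a holomorphic vector bundle on
$(X\setminus\{\infty\})\times\Omega$. On $\Omega$ we can solve \eqref{eq:third} for
$\mathbf E_1,\dots,\mathbf E_4$ by pure exponentials, with denominators
$e^{2\pi i\alpha_j}-e^{2\pi i\gamma}$ and $e^{2\pi i\beta_j}-e^{2\pi i\gamma}$. So the
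frame $\mathbf E_1,\dots,\mathbf E_6$ is holomorphic in the parameters, and it extends
the bundle to $X\times\Omega$. At a real nonnegative parameter with $m-1<s<m$, the
extended bundle restricts to $\V$.

By Grauert's semicontinuity theorem \cite[Chapter 10, \S5]{G-R}, the parameters at
which $h^0>\max\{0,2-m\}$ form a closed analytic subset $Z_m$ of $\Omega$. The region
$m-1<s<m$ contains real points of $\Omega$ with $\alpha=\beta$ to which
Corollary~\ref{cor:equalgeneric} applies. So $Z_m\ne\Omega$. Locally $Z_m$ then lies in
the zero set of a nonzero holomorphic function, and hence $Z_m\cap\R^4$ has measure
zero.

Let $Z$ consist of the real points which lie outside $\Omega$, or have $s\in\Z$, or
lie in one of the sets $Z_m\cap\{m-1<s<m\}$. It is closed and has measure zero.
Outside $Z$ we have $h^0(\V)=\max\{0,2-\lceil s\rceil\}$, and
Theorem~\ref{thm:index} gives the result.
\end{proof}

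Theorem~\ref{thm:index}, Corollary~\ref{cor:iso} and Theorem~\ref{thm:generic} are
the three parts of the theorem in the introduction. When the index is not zero,
there is also an explicit sufficient condition.

\begin{prop}
Suppose that $1,\alpha_1,\alpha_2,\beta_1,\beta_2$ are linearly independent over $\Q$.
Then $R$ is injective if $s\le1$ and surjective if $s>2$. If $1<s\le2$, its kernel has
dimension at most one.
\end{prop}
\begin{proof}
Let $\bF\in H^0(X,\V)$ be nonzero and let $\Pi$ be the span of its values. The
constant matrices by which $S$ and $U$ act on $\bF$ have finite order and preserve
$\Pi$. So the matrix of $T$ on $\Pi$ has a root of unity as its determinant. By
hypothesis, no nonempty proper subfamily of \eqref{eq:eig} has a root of unity as its
product. Hence $\Pi=\C^6$.

By Lemma~\ref{lem:pairing} and the Wronskian criterion, $\bP\cdot D^5\bF\ne0$ for every
nonzero dual section $\bP$. This expression is bilinear, with values in the
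one-dimensional space of cusp forms of weight $12$. So if $h^0(\V)$ and $h^1(\V)$ are
both nonzero, then both equal one. Now use Theorem~\ref{thm:index}.
\end{proof}

\subsection{Some examples}
\begin{ex}
For $d=1$ and $\alpha=\beta=(0,1)$ we have $s=3/4$. So $R$ is injective and its cokernel
has dimension one, as proved in \cite{R-V}. For $d=8$, $\alpha=\beta=(2,2)$ and for
$d=24$, $\alpha=\beta=(4,4)$ we have $s=2$, and we recover the isomorphisms of
\cite{CKMRV}.

In dimension $8$ we can pull the double nodes apart by taking
$\alpha=\beta=(2-u,2+u)$ with $0\le u\le2$. The map remains an isomorphism except at
$u=4/3$ and $u=2$. At $u=2$ the relation among the samples is Poisson summation for
the lattice $E_8$, and the kernel is spanned by the $-1$ eigenfunction constructed in
\cite{Viazovska}.
\end{ex}

\begin{ex}
Odd Schwartz functions $f$ on $\R$ correspond to the radial functions $f(|x|)/|x|$ on
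$\R^3$, and the two Fourier transforms agree up to a constant. So we can combine the
cases $d=1$ and $d=3$ of Corollary~\ref{cor:iso}, with $\alpha=(\delta,\delta+1)$ and
$\delta>0$. Sampling $f$ and $\widehat f$ at the points $\pm\sqrt{n+\delta}$, $n\ge0$, is an
isomorphism from the full Schwartz space of $\R$ onto the rapidly decreasing sequences
if and only if
\[
\tfrac38<\delta\le\tfrac58 .
\]
\end{ex}

\begin{ex}
Let $d=1$ and $\alpha=\beta=(0,u)$. By Theorem~\ref{thm:equal}, $R$ is injective exactly
when $u\le9/4$ and $u\ne1/2$. For $u=1/2$ the nodes are $\sqrt{n/2}$ with
$n\equiv0,1\pmod4$, the congruence condition of Kohnen's plus space \cite{Kohnen}.
This is the case \eqref{eq:exc}. Formula \eqref{eq:laplace} with $\psi=\eta^3$ shows that
the kernel is spanned by
\[
\frac{\cos\pi x^2+\sin\pi x^2-1}{\cosh\pi x}.
\]
That this function is its own Fourier transform also follows from integrals evaluated
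by Ramanujan~\cite{Ramanujan}.
\end{ex}

\appendix
\section{A Growth Estimate}
We prove the bound used in Proposition~\ref{prop:transpose}. The method goes back to
Eichler~\cite{Eichler} and Knopp~\cite{Knopp}.

\begin{lem}\label{lem:growth}
Let $g\in\Pc$ and let $\bF$ be a holomorphic solution of \eqref{eq:U} and \eqref{eq:S} on
$\Hup$ with tame entries. Then its entries belong to $\Pc$.
\end{lem}
\begin{proof}
Fix $\tau_0\in\Hup$ and put $L=\langle\tau_0\rangle\ge2$, so that $|\tau_0|\le L$ and
$\im\tau_0\ge1/L$. Constants below are independent of $\tau_0$. Given $\tau_j$, choose
$n_j\in\Z$ with $|\re(\tau_j-n_j)|\le1/2$. If $\im\tau_j\ge1/2$, stop and put $m=j$.
Otherwise put $\tau_{j+1}=-1/(\tau_j-n_j)$. Then
\[
\im\tau_{j+1}=|\tau_{j+1}|^2\im\tau_j,\qquad
\sqrt2\le|\tau_{j+1}|\le1/\im\tau_j\le L.
\]
So the process stops, and
\begin{equation}\label{eq:product}
2^m\le\prod_{j=1}^m|\tau_j|^2=\frac{\im\tau_m}{\im\tau_0}\le L^2 .
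\end{equation}

For $n$ between $0$ and $n_j$ we have $\langle\tau_j-n\rangle\le3L^3$. At all these
points the inhomogeneous terms of \eqref{eq:T}, and the vectors $\mathbf g$ and
$S\mathbf g$ from the proof of Lemma~\ref{lem:action}, are bounded by a quantity
$K=O(L^N)$ with $N$ fixed. Since $\bF$ is tame and holomorphic on $\Hup$, we may also
assume that $\|\bF(\tau_m-n_m)\|\le K$.

The eigenvalues \eqref{eq:eig} have modulus one. So the $n$-th power of the linear part
of \eqref{eq:T} has norm $O((1+|n|)^5)$. Iterating \eqref{eq:T} gives the first of the
following inequalities, and the involution in Lemma~\ref{lem:action} gives the second:
\begin{align*}
\|\bF(\tau_j)\|+K&\le C(1+|n_j|)^6\bigl(\|\bF(\tau_j-n_j)\|+K\bigr)&&(j\le m),\\
\|\bF(\tau_j-n_j)\|+K&\le C|\tau_{j+1}|^k\bigl(\|\bF(\tau_{j+1})\|+K\bigr)&&(j<m).
\end{align*}
We have $1+|n_0|\le2L$, and $1+|n_j|\le3|\tau_j|$ for $j\ge1$. Therefore
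\[
\|\bF(\tau_0)\|\le C_1^{\,m+1}L^6K\prod_{j=1}^m|\tau_j|^{k+6}.
\]
By \eqref{eq:product} this is at most a constant times a fixed power of $L$.
\end{proof}

\end{document}
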